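\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\oV{\overline{V}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mynot}[mydef]{Notation}
\newtheorem{assumption}[mydef]{Assumption}
\theoremstyle{plain}
\newtheorem{myth}{Theorem}
\newtheorem{mypr}[mydef]{Proposition}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mycor}[mydef]{Corollary}

\begin{document}

\title{A flat model for $\psi$- and $\kappa$-classes on strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any algebraic subvariety of a stratum of $k$-differentials. We express the intersection numbers of its closure with the $\kappa$-classes and with the $\psi$-classes of the cone points as volumes of explicit spaces of flat surfaces. The $\psi$-classes correspond to shortest saddle connections and the $\kappa$-classes to Delaunay polygons. The integrands are non-negative and there are no boundary terms.

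We deduce a formula for the Weil--Petersson volume of $V$ in terms of angles of Delaunay triangles. We also prove a mass formula for well-rounded translation surfaces in every affine invariant submanifold, which extends the volume formula for planar branched polymers to all genera. We evaluate this mass for the minimal strata.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata and their subvarieties}

Fix $g,n\geq 0$ with $2g-2+n>0$, an integer $k\geq 1$, and integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$. The \emph{stratum} $\M(\mu)\subset\M_{g,n}$ consists of the curves $(C,x_1,\ldots,x_n)$ carrying a $k$-differential $q$ with divisor $\sum m_ix_i$. This differential is unique up to a scalar. It defines a flat metric $|q|^{2/k}$ on $C^\circ=C\setminus\{x_1,\ldots,x_n\}$.

\begin{mynot}
Put $a_i=1+m_i/k$. If $a_i>0$, the metric has a conical singularity of angle $2\pi a_i$ at $x_i$, and we call $x_i$ a \emph{cone point} (even if $a_i=1$). The other marked points are at infinite distance. Since $\sum a_i=2g-2+n$, there is at least one cone point.

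As usual, $\psi_i=c_1(\cL_i)$ is the class of the cotangent line at $x_i$, and $\kappa_e$ is the push-forward of $\psi_{n+1}^{e+1}$ from $\oM_{g,n+1}$ to $\oM_{g,n}$.
\end{mynot}

For $k=1$, Sauvaget~\cite{Sau} computed the class of the closure of $\M(\mu)$ by an induction over its boundary. Many subvarieties of strata, the ${\rm GL}_2^+(\mathbb{R})$-orbit closures for instance, are given instead by conditions on the flat metric, and their boundary may be hard to describe. We show that their intersection numbers can be read directly from the flat surfaces that they parametrize.

\subsection{Spokes}\label{ssec:spokes}

A \emph{saddle connection} is a geodesic segment that joins two cone points, possibly equal, and has no cone point in its interior.

\begin{mydef}
A \emph{spoke} at a cone point $x_i$ is a saddle connection of least length among those starting at $x_i$. A \emph{spoke} at a point $y\in C^\circ$ is a shortest segment from $y$ to the set of cone points. We denote their lengths by $r_i$ and $r(y)$. The \emph{period} of a spoke $\gamma$ is $z_\gamma=\int_\gamma q^{1/k}$, and its \emph{direction} is $\theta_\gamma=\arg z_\gamma$.
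\end{mydef}

Let $V\subset \M(\mu)$ be a closed irreducible subvariety of dimension $d$, and let $\oV$ be its closure in $\oM_{g,n}$. Fix a monomial of degree $d$,
$$
\beta=\prod_{i=1}^n\psi_i^{d_i}\prod_{l=1}^m\kappa_{e_l},
$$
in which $d_i=0$ unless $x_i$ is a cone point.

\begin{mynot}
Let $\cV$ be the space of tuples $(C,y_1,\ldots,y_m)$ with $C\in V$ and $y_l\in C^\circ$. Its dimension is $N=d+m$. The list of \emph{centres} $c_1,\ldots,c_N$ consists of each $x_i$ repeated $d_i$ times and each $y_l$ repeated $e_l+1$ times.
\end{mynot}

Choose $q$ holomorphically near a point $p\in\cV$. The spokes at $p$ persist as segments on nearby surfaces, and their periods are holomorphic functions near $p$.

\begin{mydef}\label{def:tight}
A smooth point $p$ of $\cV$ is \emph{tight} if the ratios $z_\gamma/z_{\gamma'}$, taken over all pairs of spokes at $p$ with the same centre, have two properties:
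\begin{itemize}
\item[(T1)] together they define an immersion at $p$;
\item[(T2)] the locus where they all have modulus $1$ is, near $p$, a real submanifold of dimension $N$.
\end{itemize}
We write $W_\beta$ for the set of tight points and $T_p$ for the tangent space to the submanifold in (T2). For $1\leq j\leq N$, we let $Q_j\subset T_p^*$ be the convex hull of the covectors $d\theta_\gamma$, where $\gamma$ runs over the spokes at $c_j$.
\end{mydef}

We normalize mixed volumes by $\MV(Q,\ldots,Q)=N!\,{\rm vol}(Q)$. The mixed volume of $N$ polytopes in $T_p^*$ is a density on $T_p$. Another choice of $q$ only translates the $Q_j$, so $\MV(Q_1,\ldots,Q_N)$ is a well-defined non-negative density on $W_\beta$. In the simplest case, each centre that is repeated $c$ times has $c+1$ spokes $\gamma_0,\ldots,\gamma_c$, and the density is
$$
\Big|\bigwedge_{\text{distinct centres}} d(\theta_{\gamma_1}-\theta_{\gamma_0})\wedge\cdots\wedge d(\theta_{\gamma_c}-\theta_{\gamma_0})\Big|.
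$$
All spaces are orbifolds, and all integrals are taken in the orbifold sense.

\subsection{Statement of the results}

\begin{myth}\label{main}
For every stratum $\M(\mu)$, every subvariety $V$ and every monomial $\beta$ as above,
$$
\prod_{i:\,a_i>0} a_i^{d_i}\cdot\int_{\oV}\beta\;=\;\frac{1}{(2\pi)^N}\int_{W_\beta}\MV(Q_1,\ldots,Q_N).
$$
\end{myth}

For $\beta=\kappa_1^d$, the right-hand side becomes an integral over $V$ itself. A point $y\in C^\circ$ with at least three spokes is a \emph{Voronoi vertex}. The periods of its spokes are the vertices of a polygon inscribed in a circle, its \emph{Delaunay cell}. When the area is finite, these cells tile the surface~\cite{MS}. Cut each cell into triangles by diagonals. For a triangle $T$, let $\alpha_T$ and $\alpha'_T$ be the angles at two consecutive vertices, in counterclockwise order, and put
$$
\Omega=\frac{1}{\pi^2}\sum_T d\alpha'_T\wedge d\alpha_T .
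$$
Each term is a semipositive $(1,1)$-form. At almost every point of $V$, the restriction of $\Omega$ to $V$ is independent of the choice of diagonals.

\begin{myth}\label{delaunay}
For every subvariety $V\subset\M(\mu)$ of dimension $d$,
$$
\int_{\oV}\kappa_1^d=\int_V\Omega^d .
$$
\end{myth}

As $2\pi^2\kappa_1$ is the Weil--Petersson class, this computes the Weil--Petersson volume of $V$ from Euclidean angles.

Now take $k=1$, and let $\cH(\mu)\to\M(\mu)$ be the $\C^*$-bundle of differentials. A \emph{linear subvariety} $M\subset\cH(\mu)$ is a closed irreducible algebraic subvariety that is locally a finite union of linear subspaces in period coordinates. Components of strata are linear, and so are the ${\rm GL}_2^+(\mathbb{R})$-orbit closures in holomorphic strata~\cite{EMM,Fil}. Put $D=\dim M$.

\begin{mydef}
Give each cone point $x_i$ a radius $\rho_i>0$. A differential is a \emph{packing} if every saddle connection from $x_i$ to $x_j$ has length at least $\rho_i+\rho_j$, the case $i=j$ included. Its \emph{contacts} are the saddle connections for which equality holds. A packing in $M$ is \emph{well rounded} if the periods of its contacts span the cotangent space of $M$. We denote the set of well-rounded packings by $W_\rho(M)$. We measure it with the density $|d\theta_{\gamma_1}\wedge\cdots\wedge d\theta_{\gamma_D}|$, where $\gamma_1,\ldots,\gamma_D$ are contacts whose periods form a basis.
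\end{mydef}

Almost everywhere, this density is independent of the basis. If all $\rho_i=1/2$, then $W_\rho(M)$ consists of the surfaces whose shortest saddle connections have length $1$ and give local coordinates on $M$.

\begin{myth}\label{mass}
For every linear subvariety $M$, the volume of $W_\rho(M)$ is finite, independent of the radii, and a rational multiple of $\pi^D$. More precisely,
$$
\Vol W_\rho(M)=(2\pi)^D\int\zeta^{D-1},
$$
where $\zeta$ is the divisor class defined in Section~\ref{ssec:zeta}. If $x_1$ is the only cone point, then $\zeta=(m_1+1)\psi_1$ and the integral is over the closure of $\PP M$ in $\oM_{g,n}$.
\end{myth}

\begin{myth}\label{minimal}
Define rational numbers $b_g$ by requiring that $v=w+\sum_{g\geq1}b_g\,w^{1-2g}$ solve
$$
\int_{-1/2}^{1/2}\log(v+x)\,dx=\log w .
$$
Then the well-rounded surfaces of $\cH(2g-2)$, all components together, have volume
$$
(2\pi)^{2g}(2g-1)^{2g-1}\,b_g .
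$$
For $g=1,2,3$ this volume is $\pi^2/6$, $\;9\pi^4/40$ and $40625\,\pi^6/9072$.
\end{myth}

\subsection{An example}

Take $V=\M_{1,1}$, the space of flat tori with one marked point. Its generic automorphism group has order $2$.

For $\beta=\psi_1$, the tight points are the lattices with exactly two pairs of shortest vectors. The angle between the two pairs runs from $\pi/3$ to $\pi/2$. Theorem~\ref{main} gives
$$
\int_{\oM_{1,1}}\psi_1=\frac12\cdot\frac{1}{2\pi}\cdot\frac{\pi}{6}=\frac1{24}.
$$

For $\beta=\kappa_1$, the Delaunay cells of a generic torus are two copies of an acute triangle. Acute triangles fill a region of area $\pi^2/8$ in the $(\alpha,\alpha')$-plane, and each torus occurs there three times. Theorem~\ref{delaunay} gives
$$
\int_{\oM_{1,1}}\kappa_1=\frac12\cdot\frac{2}{\pi^2}\cdot\frac{\pi^2}{24}=\frac1{24}.
$$

\subsection{Related work and scope}

\subsubsection*{Ribbon graphs}
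Kontsevich~\cite{Kon} represented the $\psi$-classes by explicit forms on the complex of metric ribbon graphs. On that complex, the $\kappa$-classes are related to vertices of high valence~\cite{AC,Igu,Mon04}. Theorem~\ref{main} is an analogue for strata, in which Delaunay cells with many sides play the role of these vertices. Our representatives are positive currents, and they can be restricted to any complex subvariety.

\subsubsection*{The area metric}
The flat area defines a metric on the tautological line bundle, whose curvature relates Masur--Veech volumes to intersection numbers~\cite{CMSZ,CMZ}. That curvature has no sign in general. Here lengths replace the area. Convexity properties of lengths of short saddle connections were used before, for other purposes, by Mondello~\cite{Mon17} and Gendron~\cite{Gen}. Boissy and Geninska~\cite{BG} studied the maxima of the systole.

\subsubsection*{Planar Delaunay triangulations}
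For configurations of points in the plane, David and Eynard~\cite{DE} introduced a K\"ahler form given by a sum over Delaunay triangles. Charbonnier, David and Eynard~\cite{CDE} related it to the Weil--Petersson form in genus $0$. Our $\Omega$ is the analogue of their form, and Theorem~\ref{delaunay} covers every genus and every subvariety.

\subsubsection*{Branched polymers}
For $\mu=(0^n,-2)$, a well-rounded packing is a connected configuration of $n$ non-overlapping discs in the plane. Brydges and Imbrie~\cite{BI} found that these configurations have volume $(n-1)!\,(2\pi)^{n-1}$. Kenyon and Winkler~\cite{KW} gave a proof based on independence of the radii, and M\'esz\'aros and Postnikov~\cite{MP} treated hyperplane arrangements. Theorem~\ref{mass} explains the independence of the radii: all choices give metrics on one line bundle.

\subsubsection*{What is not proved}
We do not determine the whole cohomology class of $\oV$. Boundary classes, and $\psi$-classes of points at infinite distance, are not treated. For a general $V$ the answer is an integral, not a closed formula. The evaluation in Theorem~\ref{minimal} uses the formula of Farkas and Pandharipande~\cite{FP}, proved in~\cite{HS,BHPSS}, and a theorem of Costantini, Sauvaget and Schmitt~\cite{CSS}.

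\subsection{Plan of the paper}

In Section~\ref{sec:metrics} we use spokes to define metrics on cotangent line bundles, and we bound them near the boundary. In Section~\ref{sec:products} we multiply their curvature currents and prove Theorem~\ref{main}. Theorems~\ref{delaunay} and~\ref{mass} are proved in Sections~\ref{sec:delaunay} and~\ref{sec:linear}. Section~\ref{sec:examples} contains two computations in all genera, the first of which proves Theorem~\ref{minimal}.

\section{Metrics defined by spokes}\label{sec:metrics}

A \emph{weight} of a metric on a line bundle is a function $-\log\|\sigma\|$, where $\sigma$ is a local holomorphic frame. We use $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $dd^c$ of a weight represents the first Chern class. We abbreviate plurisubharmonic to psh.

\begin{assumption}\label{setup}
$Y$ is a smooth irreducible variety with a morphism to $\oM_{g,n}$. The divisor $E\subset Y$ is reduced, and $Y^\circ=Y\setminus E$ is mapped into $\M(\mu)$.
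\end{assumption}

\subsection{Standard coordinates}

The first point is that the flat coordinate at a cone point does not degenerate along $E$.

\begin{mylem}\label{standard}
Let $x_i$ be a cone point and let $s_0\in Y$. There exist a neighbourhood $U$ of $s_0$, a number $\epsilon>0$, a holomorphic family of non-zero differentials $q$ over $U\cap Y^\circ$, and a fibre coordinate $z$ vanishing along the $i$-th section, such that:
\begin{itemize}
\item $z$ identifies a neighbourhood of this section with $U\times\{|z|<2\epsilon\}$, and this neighbourhood contains no node and no other marked point;
\item over $U\cap Y^\circ$ we have $q=(d\,z^{a_i})^k$ in this neighbourhood.
\end{itemize}
\end{mylem}

\begin{proof}
The line bundle $\omega^k(-\sum m_jx_j)$ is trivial on every fibre over the reduced base $Y^\circ$. Its direct image over $Y^\circ$ is therefore a line bundle. Let $q$ be a non-zero rational section of it.

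The family of curves is smooth along the $i$-th section. So near $s_0$ this section has a neighbourhood $U\times\Delta$, with fibre coordinate $w$, that avoids the nodes and the other sections. Write
$$
q=u(s,w)\,w^{m_i}\,dw^k .
$$
The function $u$ is meromorphic, and it is invertible over the complement of a proper analytic subset of $U$. Its divisor is thus pulled back from $U$. After shrinking $U$ and dividing $q$ by a meromorphic function of $s$, we may assume that $u$ is holomorphic and nowhere zero on $U\times\Delta$. Then $q$ generates the direct image at every point of $U\cap Y^\circ$.

Expand a $k$-th root of $u$ as $\sum_{j\geq0} u_j(s)w^j$. Since $a_i>0$, the series
$$
h(s,w)=\sum_{j\geq 0}\frac{u_j(s)}{j+a_i}\,w^j
$$
is holomorphic, and it does not vanish along $w=0$. Put $z=w\,h^{1/a_i}$. Then $d(z^{a_i})=u^{1/k}w^{a_i-1}dw$. It remains to shrink $U$ and choose $\epsilon$ small.
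\end{proof}

Near $x_i$, the flat distance to $x_i$ is $|z|^{a_i}$. Hence $q$ determines $z$ up to a constant of modulus $1$.

The flat metric is complete once the cone points are added, so a geodesic continues until it meets a cone point. Following geodesics from $x_i$ extends the chart $z$ to a holomorphic map
\begin{equation}\label{exp}
\{0<|z|<r_i^{1/a_i}\}\longrightarrow C^\circ .
\end{equation}
Since $C^\circ$ is hyperbolic, $r_i$ is finite. In the same way, following geodesics from $y\in C^\circ$ gives a locally isometric holomorphic map from the Euclidean disc of radius $r(y)$ to $C^\circ$.

\begin{mydef}\label{def:metrics}
For a cone point $x_i$, we define a metric on $\cL_i$ over $\M(\mu)$ by
$$
\|dz\|=r_i^{1/a_i}.
$$
Let $\cK=\omega(\sum x_i)$ on the universal curve $\oM_{g,n+1}$. Over $\M(\mu,0)$, we define a metric on $\cK$ at the point $y$ by
$$
\|q^{1/k}\|=r(y).
$$
Both metrics are unchanged when $q$ is rescaled.
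\end{mydef}

Recall that $\cK\simeq\cL_{n+1}$. This bundle also carries the metric of the first kind for the signature $(\mu,0)$. The two metrics differ, because $r_{n+1}$ takes closed geodesic segments based at $y$ into account. We always have $r_{n+1}\leq r(y)$.

\subsection{Spokes in families}

\begin{mylem}\label{local}
Near any point $s_0\in Y^\circ$ we have $r_i=\min_\gamma|z_\gamma|$, where $\gamma$ runs over the finitely many spokes at $x_i$ on the surface $s_0$. The same holds for $r(y)$ when both the surface and $y$ vary.
\end{mylem}

\begin{proof}
Trivialize the family smoothly near $s_0$, preserving the coordinates of Lemma~\ref{standard} near the cone points. As $s\to s_0$, the identifications become bi-Lipschitz with constant tending to $1$ on each bounded set.

There are finitely many saddle connections of bounded length at $s_0$. Each of them persists nearby, with a holomorphic period. In particular $\limsup r_i(s)\leq r_i(s_0)$.

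Take spokes at $x_i$ on a sequence of surfaces converging to $s_0$. A subsequence converges to a chain of saddle connections that starts at $x_i$ and has total length at most $r_i(s_0)$. The first link already has length at least $r_i(s_0)$, so the chain is a single spoke at $s_0$. The members of the subsequence are then eventually the continuations of that spoke. This proves the claim for $r_i$, and the argument for $r(y)$ is the same.
\end{proof}

In the frames $dz$ and $q^{1/k}$, the weights of $\cL_i$ and $\cK$ are therefore locally
\begin{equation}\label{weights}
\frac1{a_i}\max_\gamma\big(-\log|z_\gamma|\big)\qquad\text{and}\qquad\max_\gamma\big(-\log|z_\gamma|\big).
\end{equation}
They are continuous and psh.

\subsection{Behaviour at the boundary}

Let $\lambda$ be the fibrewise complete metric of curvature $-1$ on the complement of the nodes and marked points. In a family of stable pointed curves, $\lambda$ is continuous and positive on this complement, also across the singular fibres~\cite{Wol,HK}.

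\begin{mypr}\label{bounded}
Under Assumption~\ref{setup}, the weights of $\cL_i$ are bounded near every point of $Y$. They extend across $E$ to locally bounded psh functions.
\end{mypr}

\begin{proof}
Use Lemma~\ref{standard} at $s_0\in Y$. Then $dz$ is a frame of $\cL_i$ on all of $U$, so we must bound $R=r_i^{1/a_i}$ from above and below on $U\cap Y^\circ$.

A saddle connection starting at $x_i$ has to leave the disc $|z|<2\epsilon$. Hence $R\geq2\epsilon$.

Apply the Schwarz lemma to the map~\eqref{exp}. It shows that the circle $|z|=\epsilon$ has $\lambda$-length at most $2\pi/\log(R/\epsilon)$. Over a compact neighbourhood of $s_0$, these circles form a compact set that contains no node and no marked point. Their $\lambda$-lengths thus have a positive lower bound, and $R$ is bounded above.

Finally, a bounded psh function extends across a divisor.
\end{proof}

The weights of $\cK$ can be unbounded, since $y$ may lie deep inside a long cylinder. They grow slowly, however.

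\begin{mypr}\label{loglog}
Suppose that Assumption~\ref{setup} holds for the signature $(\mu,0)$. Let $f$ be a local equation of $E$ with $|f|<1/e$. Then each weight $\varphi$ of $\cK$ locally satisfies
$$
-A-\log\big(-\log|f|\big)\;\leq\;\varphi\;\leq\;A
$$
for some constant $A$.
\end{mypr}

\begin{proof}
The upper bound follows from $r(y)\geq r_{n+1}$ and Proposition~\ref{bounded}.

For the lower bound, apply the Schwarz lemma to the disc of radius $r(y)$ about $y$. It gives $\|\sigma\|\leq2\|\sigma\|_\lambda$ for every covector $\sigma$ at $y$. It therefore suffices to prove that a local frame $\sigma$ of $\cK$ satisfies $\|\sigma\|_\lambda=O(-\log|f|)$.

Away from the nodes and marked points, $\|\sigma\|_\lambda$ is locally bounded. Near a marked point, the smooth fibres contain a punctured disc $\{0<|u|\leq 1\}$. Near a node with equation $uv=t$, they contain an annulus $\{|t|\leq|u|\leq1\}$. In both cases we take $\sigma=du/u$, and we compare $\lambda$ with the metric of curvature $-1$
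$$
\lambda_B=\frac{|du|}{|u|\log(B/|u|)} .
$$
By continuity, $\lambda\geq c\,|du/u|$ on the boundary circles $|u|=1$ and $|v|=1$, with $c>0$ locally uniform on the base. For $B$ large, we get $\lambda_B\leq\lambda$ on these circles. At a puncture, $\lambda_B/\lambda$ tends to $1$.

Writing the metrics as densities, we have $\Delta\log(\lambda_B/\lambda)=\lambda_B^2-\lambda^2$. So $\log(\lambda_B/\lambda)$ has no positive interior maximum, and $\lambda_B\leq\lambda$ throughout. Thus $\|\sigma\|_\lambda\leq\log(B/|u|)$.

The pull-back of $u$ to $Y$ is holomorphic and vanishes only on $E$. Hence $|u|$ is bounded below by a constant times a power of $|f|$, which gives the estimate.
\end{proof}

\section{Products of curvature currents}\label{sec:products}

We use the Bedford--Taylor product $dd^cu_1\wedge\cdots\wedge dd^cu_N$ of locally bounded psh functions on a manifold of dimension $N$; see~\cite{BT}. It is a positive measure. It is continuous under locally uniform limits, and it gives no mass to proper analytic subsets. For locally bounded psh weights on line bundles over a projective manifold, its total mass is the intersection number of the bundles.

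\subsection{The total mass}

We need the following case of~\cite[Theorem~1.16]{BEGZ}. Let $\varphi_j$ and $\varphi_j'$ be psh weights on the same line bundle over a projective manifold, for $1\leq j\leq N$. Suppose that they are locally bounded outside a divisor, and that $\varphi_j\geq\varphi_j'-O(1)$. Then, over the complement of that divisor, the mass of $\bigwedge dd^c\varphi_j$ is finite and at least the mass of $\bigwedge dd^c\varphi_j'$.

\begin{mylem}\label{total}
Let $Y$ be smooth and projective of dimension $N$, and let $E\subset Y$ be a reduced divisor. Let $L_1,\ldots,L_N$ be line bundles that admit locally bounded psh weights $\varphi_j^0$. Let $\varphi_j$ be continuous psh weights on $L_j$ over $Y\setminus E$ that satisfy the bounds of Proposition~\ref{loglog}. Then
$$
\int_{Y\setminus E}dd^c\varphi_1\wedge\cdots\wedge dd^c\varphi_N=L_1\cdots L_N .
$$
\end{mylem}

\begin{proof}
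The $\varphi_j$ are locally bounded above, so they extend to psh weights on $Y$. Since $\varphi_j^0\geq\varphi_j-O(1)$, the left-hand side is at most $L_1\cdots L_N$.

For the other inequality, choose an ample line bundle with a smooth psh weight $\chi$ and a non-zero section $\tau$ vanishing on $E$. For every rational $\delta>0$, the lower bound on $\varphi_j$ gives
$$
\varphi_j+\delta\chi\;\geq\;\varphi_j^0+\delta\log|\tau|-O(1).
$$
Outside the zeros of $\tau$, the weight on the right has curvature $dd^c\varphi_j^0$. Hence
$$
\int_{Y\setminus E}\bigwedge_j dd^c(\varphi_j+\delta\chi)\;\geq\; L_1\cdots L_N .
$$
The left-hand side is a polynomial in $\delta$ with finite coefficients. Let $\delta\to0$.
\end{proof}

\subsection{The local formula}

Let $U$ be a connected complex manifold of dimension $N$. For $1\leq j\leq N$, let
$$
u_j=\max_{\gamma\in A_j}\re g_\gamma,
$$
where $A_j$ is finite and the $g_\gamma$ are holomorphic. For a tuple $B=(B_j)$ of non-empty subsets $B_j\subset A_j$, define:
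\begin{itemize}
\item $G_B$, the holomorphic map with components $g_\gamma-g_{\gamma'}$, where $\gamma,\gamma'$ lie in the same $B_j$;
\item $Z_B=\{\re G_B=0\}$;
\item $\Sigma_B$, the open subset of $Z_B$ where the maximum defining each $u_j$ is attained exactly on $B_j$;
\item $W_B$, the set of points of $\Sigma_B$ where $G_B$ is an immersion and near which $Z_B$ is a real submanifold of dimension $N$.
\end{itemize}
The sets $\Sigma_B$ partition $U$. On $W_B$, let $Q_j$ be the convex hull of the covectors $d\,{\rm Im}\,g_\gamma|_{W_B}$ for $\gamma\in B_j$.

\begin{mypr}\label{localformula}
The measure $\nu=dd^cu_1\wedge\cdots\wedge dd^cu_N$ is carried by the union of the $W_B$. Its restriction to $W_B$ is $(2\pi)^{-N}\MV(Q_1,\ldots,Q_N)$.
\end{mypr}

\begin{proof}
Fix $B$ and choose $\gamma_j\in B_j$. Near $\Sigma_B$, we may replace $u_j$ by
$$
v_j=\max_{\gamma\in B_j}\re(g_\gamma-g_{\gamma_j}),
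$$
because the two differ there by a pluriharmonic function. Each $v_j$ is a function of $G_B$.

\emph{Step 1: the set $\Sigma_B\setminus W_B$ has measure zero.}
Suppose first that $G_B$ has rank less than $N$ everywhere. Outside a proper analytic subset its rank is constant. There we can choose local coordinates in which all the $v_j$ are independent of the last variable. So $\nu$ vanishes near $\Sigma_B$.

Otherwise $G_B$ is an immersion outside a proper analytic subset, which we discard. Near a remaining point $p\in\Sigma_B$, take $N$ components of $G_B$ as coordinates $w=x+iy$. Then $Z_B\subset\{x=0\}$ near $p$.

For each component $g$ of $G_B$, the function $y\mapsto\re g(iy)$ is real analytic. It is therefore the restriction to $\{x=0\}$ of a holomorphic function of $w$. If one of these functions is not identically zero near $p$, then $Z_B$ locally lies in a proper analytic subset and has measure zero. If they all vanish, then $Z_B=\{x=0\}$ near $p$, and $p\in W_B$.

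\emph{Step 2: the linear model.}
Let $h_Q(x)=\max_{c\in Q}\langle c,x\rangle$ be the support function of a polytope $Q$. On $\C^N$ we have
\begin{equation}\label{model}
dd^ch_{Q_1}(x)\wedge\cdots\wedge dd^ch_{Q_N}(x)=(2\pi)^{-N}\MV(Q_1,\ldots,Q_N)\;\delta_0(dx)\,dy .
\end{equation}
This is classical; see~\cite{PR}. For a smooth convex function $h(x)$, one has
$$
(dd^ch)^N=(2\pi)^{-N}N!\,\det({\rm Hess}\,h)\,dx\,dy.
$$
By approximation, the same holds for every convex $h$, with the real Monge--Amp\`ere measure in place of $\det({\rm Hess}\,h)\,dx$. For $h_Q$ that measure is ${\rm vol}(Q)\,\delta_0$. Polarization gives~\eqref{model}.

\emph{Step 3: rescaling.}
Let $p\in W_B$ and use the coordinates of Step~1. Each component $g$ of $G_B$ is imaginary on $\{x=0\}$. By the Cauchy--Riemann equations, the differential of $\re g$ at $p$ is $\sum_l(\partial\,{\rm Im}\,g/\partial y_l)\,dx_l$. Consequently, as $\epsilon\to0$,
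$$
\epsilon^{-1}v_j(p+\epsilon w)\longrightarrow h_{Q'_j}(x)
$$
locally uniformly, where $Q'_j$ is a translate of $Q_j(p)$, written in the basis $dy_1,\ldots,dy_N$.

The corresponding products converge weakly to~\eqref{model}, which gives no mass to the unit sphere. Let $\ell$ be the Lebesgue measure $dy$ on $\{x=0\}$, and let $\mathbb{B}(p,\epsilon)$ be the Euclidean ball. We obtain
$$
\lim_{\epsilon\to0}\frac{\nu(\mathbb{B}(p,\epsilon))}{\ell(\mathbb{B}(p,\epsilon))}=(2\pi)^{-N}\MV\big(Q_1(p),\ldots,Q_N(p)\big).
$$
This limit exists and is finite at every point of $W_B$. By the differentiation theorem for Radon measures~\cite[2.12--2.13]{Mat}, the restriction of $\nu$ to $W_B$ is absolutely continuous with respect to $\ell$, with this density.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ssec:proofmain}

Let $\overline{\cV}$ be the $m$-fold fibre product of the universal curve over $\oV$. It is flat over $\oV$ and contains $\cV$ as a dense open subset. Choose a smooth projective variety $Y$ with a generically finite surjective morphism to $\overline{\cV}$, of degree $\deg Y$. After blowing up, we may assume that the preimage $Y^\circ$ of $\cV$ is the complement of a divisor $E$.

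Let $L_j$ be the pull-back of $\cL_i$ if $c_j=x_i$. If $c_j=y_l$, let it be the pull-back of $\cK$ from the $l$-th factor. The definition of the $\kappa$-classes and the projection formula give
$$
L_1\cdots L_N=\deg Y\cdot\int_{\oV}\beta .
$$

Let $\varphi_j$ be the weights of the metrics of Definition~\ref{def:metrics}. Every $L_j$ admits locally bounded psh weights, by Proposition~\ref{bounded} applied to $\mu$ or to $(\mu,0)$. Propositions~\ref{bounded} and~\ref{loglog} give the bounds on $\varphi_j$ required in Lemma~\ref{total}. Hence $L_1\cdots L_N$ is the mass of $\bigwedge dd^c\varphi_j$ on $Y^\circ$.

Proper analytic subsets carry no mass. They also meet the totally real $N$-dimensional manifolds in (T2) in sets of measure zero. We may thus restrict to a smooth dense open subset of $\cV$ over which $Y$ is finite \'etale. It follows that $\int_{\oV}\beta$ is the mass of the same product on $\cV$.

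By~\eqref{weights}, we can apply Proposition~\ref{localformula} locally with $g_\gamma=-\log z_\gamma$. Here $u_j=a_i\varphi_j$ if $c_j=x_i$, and $u_j=\varphi_j$ otherwise. The union of the sets $W_B$ is the set of tight points. The polytopes are the negatives of those of Definition~\ref{def:tight}, so they have the same mixed volume. This proves the formula. \qed

\section{Delaunay cells}\label{sec:delaunay}

\subsection{The form of a cell}

Normalize a triangle so that its vertices are $0,1,\tau$ with ${\rm Im}\,\tau>0$. Its angles at $0$ and $1$ are $\alpha=\arg\tau$ and $\alpha'=-\arg(1-\tau)$. Differentiating gives
\begin{equation}\label{triangle}
d\alpha'\wedge d\alpha=\frac{{\rm Im}\,\tau}{|\tau|^2|1-\tau|^2}\cdot\frac i2\,d\tau\wedge d\bar\tau .
\end{equation}
For a triangle in a Delaunay cell, $\tau$ is a ratio of differences of periods of spokes. These differences do not depend on the position of $y$, so $\tau$ is a local holomorphic function on $V$. Each term of $\Omega$ is therefore semipositive.

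The cross-ratio of four vertices of a cell is also a local holomorphic function on $V$. It is real wherever the four vertices lie on a circle. Call a smooth point of $V$ \emph{ordinary} if, for each of its cells, all these cross-ratios are locally constant on $V$. By Lemma~\ref{local}, the other smooth points lie in countably many sets on which a non-constant holomorphic function is real. So almost every point of $V$ is ordinary.

Let $P$ be a cell at an ordinary point. Its vertices stay on a circle under small deformations in $V$, and its centre moves real-analytically. Thus the directions $\theta_1,\ldots,\theta_p$ of its spokes become local functions on $V$. Let $\omega_P$ be the sum of the forms~\eqref{triangle} over a triangulation of $P$.

\begin{mylem}\label{cell}
There are covectors $\varepsilon_0,\varepsilon_1,\varepsilon_2$ on $V$ such that
$$
d\theta_b=\varepsilon_0+\cos\theta_b\,\varepsilon_1+\sin\theta_b\,\varepsilon_2\qquad(1\leq b\leq p).
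$$
If $A_P$ is the area of the polygon with vertices $e^{i\theta_b}$, then $4\,\omega_P=-2A_P\,\varepsilon_1\wedge\varepsilon_2$. In particular, $\omega_P$ does not depend on the triangulation.
\end{mylem}

\begin{proof}
The points $e^{i\theta_b}$ keep their cross-ratios, so they move by M\"obius transformations of the circle. The corresponding vector fields are spanned by $\partial_\theta$, $\cos\theta\,\partial_\theta$ and $\sin\theta\,\partial_\theta$. This proves the first claim.

Let $a,b,c$ be the vertices of a triangle $T$, in counterclockwise order. The first claim gives
$$
d(\theta_b-\theta_a)\wedge d(\theta_c-\theta_a)=2A_T\,\varepsilon_1\wedge\varepsilon_2 .
$$
A central angle is twice the opposite inscribed angle, so the left-hand side equals $-4\,d\alpha'_T\wedge d\alpha_T$. Now sum over the triangulation.
\end{proof}

\subsection{Proof of Theorem~\ref{delaunay}}

Apply Theorem~\ref{main} to $\beta=\kappa_1^d$. Then $N=2d$, and each of $y_1,\ldots,y_d$ occurs twice as a centre.

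The mixed volume vanishes unless the polytope of every $y_l$ has dimension at least $2$. So only tuples of Voronoi vertices contribute. A Voronoi vertex is the circumcentre of any three vertices of its cell. Hence, at a contributing point, the manifold in (T2) is locally a graph over $V$. We may therefore work over ordinary points only.

Over an ordinary point, choose cells $P_1,\ldots,P_d$, with repetitions allowed. Their centres define a local graph over $V$, of real dimension $2d$. This graph is exactly the locus in (T2), so (T2) holds.

By Lemma~\ref{cell}, the polytope of $y_l$ is the image of a polygon of area $A_{P_l}$ under an affine map with linear part $(\varepsilon^l_1,\varepsilon^l_2)$. The mixed volume of these $d$ polygons, each taken twice, is
$$
\prod_{l=1}^d(2A_{P_l})\;\Big|\bigwedge_{l=1}^d\varepsilon_1^l\wedge\varepsilon_2^l\Big|\;=\;4^d\,\omega_{P_1}\wedge\cdots\wedge\omega_{P_d}.
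$$
No absolute value is needed on the right, since the $\omega_{P_l}$ are semipositive.

We check that (T1) holds whenever this density is non-zero. Let $\tau_l$ be the shape of one triangle of $P_l$. By~\eqref{triangle} and the proof of Lemma~\ref{cell}, $\omega_{P_l}$ is a multiple of $d\tau_l\wedge d\bar\tau_l$. So $\tau_1,\ldots,\tau_d$ are local coordinates on $V$, and they are functions of the ratios of periods of spokes. On a fixed surface, the ratio of the periods of two distinct spokes at $y_l$ has non-zero derivative in $y_l$. Hence the ratios define an immersion.

Summing over all tuples of cells, Theorem~\ref{main} becomes
$$
\int_{\oV}\kappa_1^d=\frac{4^d}{(2\pi)^{2d}}\int_V\Big(\sum_P\omega_P\Big)^d=\int_V\Omega^d .
$$
\qed

\section{Linear subvarieties}\label{sec:linear}

In this section $k=1$, $M$ is a linear subvariety of dimension $D$, and $V=\PP M$. Near a smooth point of $M$, the periods of saddle connections are linear forms in period coordinates.

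\subsection{Tight points for linear forms}

\begin{mylem}\label{linear}
Let $(\ell_\gamma)$ be a finite family of linear forms on $\C^{N+1}$. Let $p\in\PP^N$ be a point where they all have the same non-zero modulus.
\begin{enumerate}
\item Their ratios satisfy {\rm (T1)} at $p$ if and only if the forms span the dual space.
\item Suppose that $\ell_0,\ldots,\ell_N$ is a basis taken from the family. Then {\rm (T2)} holds if and only if each $\ell_\gamma$ is proportional to a member of this basis. In that case the polytope $Q$ is a simplex, and
$$
\MV(Q,\ldots,Q)=|d(\theta_1-\theta_0)\wedge\cdots\wedge d(\theta_N-\theta_0)|,\qquad\theta_b=\arg\ell_b.
$$
\item A form that is not proportional to a member of the basis has any given modulus only on a set of measure zero in the torus $|\ell_0|=\cdots=|\ell_N|=1$.
\end{enumerate}
\end{mylem}

\begin{proof}
The map defined by the ratios is a linear projection followed by an embedding, which gives (1).

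On the torus, $|\sum c_b\ell_b|^2=\sum_{a,b} c_a\bar c_b\,e^{i(\theta_a-\theta_b)}$. This real-analytic function is constant only if at most one $c_b$ is non-zero, which gives (3).

The locus in (T2) lies in the image of the torus in $\PP^N$, and this image has dimension $N$. So (T2) says that every $|\ell_\gamma|$ is constant on an open subset of the torus. By (3), this is the condition stated in (2). Proportional forms have the same $d\theta$, so $Q$ is the simplex with vertices $d\theta_0,\ldots,d\theta_N$.
\end{proof}

\subsection{The class $\zeta$}\label{ssec:zeta}

Choose $Y$ as in Section~\ref{ssec:proofmain}, with $m=0$. Let $\mathcal{O}(-1)$ be the line bundle on $Y^\circ$ whose fibre is $\C q$. For each cone point $x_i$, the leading coefficient of $q$ at $x_i$ gives an algebraic isomorphism over $Y^\circ$,
$$
\mathcal{O}(-1)\simeq\Lambda_i:=\cL_i^{\otimes(m_i+1)} .
$$
This is the section whose vanishing on the boundary drives the induction in~\cite{Sau}.

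Using these isomorphisms, regard the line bundles $\Lambda_i$ on $Y$ as subsheaves of the sheaf of rational sections of $\mathcal{O}(-1)$. Let $\Lambda=\sum_i\Lambda_i$. After further blow-ups over $E$, the sheaf $\Lambda$ is invertible. Locally it then equals one of the $\Lambda_i$ and contains the others. We put
$$
\zeta=c_1(\Lambda),\qquad\int\zeta^{D-1}=\frac{1}{\deg Y}\int_Y\zeta^{D-1}\in\Q .
$$
The radii play no part in this definition. If there is only one cone point, then $\Lambda=\Lambda_1$.

\subsection{Proof of Theorem~\ref{mass}}

Define a metric on $\mathcal{O}(-1)$ by
$$
\|q\|_\rho=\min_\gamma\frac{|z_\gamma|}{\rho_i+\rho_j},
$$
where $\gamma$ runs over all saddle connections and $x_i,x_j$ are the endpoints of $\gamma$.

\emph{The weights are psh.} A chain of two or more saddle connections from $x_i$ to $x_j$ has length strictly greater than $(\rho_i+\rho_j)\|q\|_\rho$. So the proof of Lemma~\ref{local} applies. Near each point, $-\log\|q\|_\rho$ is the maximum of the functions $-\log|\ell_\gamma|$, where $\ell_\gamma=z_\gamma/(\rho_i+\rho_j)$ and $\gamma$ runs over the minimizers at that point.

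\emph{The weights are locally bounded on $\Lambda$.} The metric on $\cL_i$ induces the metric $\|q\|_i=a_ir_i$ on $\Lambda_i$. Up to constant factors, $\|\cdot\|_\rho$ is $\min_i\|\cdot\|_i$. Suppose that $\Lambda=\Lambda_{i_0}$ near a point of $Y$, and let $\sigma$ be a frame there. By Proposition~\ref{bounded}, $\|\sigma\|_{i_0}$ is bounded above and away from zero. For any other $i$, a frame of $\Lambda_i$ has the form $h\sigma$ with $h$ holomorphic, so $\|\sigma\|_i$ is bounded away from zero. Thus $\|\sigma\|_\rho$ is bounded above and away from zero.

\emph{Conclusion.} It follows that $\int\zeta^{D-1}$ is the mass of $(dd^c(-\log\|q\|_\rho))^{D-1}$ on $V$. By Proposition~\ref{localformula} and Lemma~\ref{linear},
$$
\int\zeta^{D-1}=\frac{1}{(2\pi)^{D-1}}\int_W|d(\theta_{\gamma_2}-\theta_{\gamma_1})\wedge\cdots\wedge d(\theta_{\gamma_D}-\theta_{\gamma_1})| .
$$
Here $W\subset V$ is the locus where the periods of the minimizers, taken up to proportionality, form a basis.

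The circle bundle $\|q\|_\rho=1$ over $W$ is contained in $W_\rho(M)$. It has full measure in $W_\rho(M)$ by Lemma~\ref{linear}(3), and on it the density does not depend on the choice of basis. Rotating $q$ adds the same angle to every $\theta_\gamma$. Integration along the circles therefore contributes one more factor $2\pi$. \qed

\subsection{The top $\kappa$-class}

\begin{mycor}\label{topkappa}
Consider the pairs formed by a surface in $\PP M$ and one of its Delaunay cells, such that the cell has exactly $D+1$ sides and their periods span the cotangent space of $M$. Measure the space of these pairs using $D$ of the central angles of the cell. Its volume is
$$
(2\pi)^D\int_{\oV}\kappa_{D-1}.
$$
\end{mycor}

\begin{proof}
Apply Theorem~\ref{main} with one point $y$, so that $N=D$. The periods of the spokes at $y$ are linear forms in $D+1$ variables: period coordinates on $M$, and the flat coordinate of $y$. They all have coefficient $-1$ in the last variable, so distinct spokes are never proportional. By Lemma~\ref{linear}, a point is tight exactly when there are $D+1$ spokes and their periods form a basis. Given $D+1$ spokes, this means that their differences span the cotangent space of $M$. The density is the one in Lemma~\ref{linear}(2).
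\end{proof}

\section{Examples of computation}\label{sec:examples}

In the first example, intersection theory computes a flat volume. In the second, a flat volume computes an intersection number.

\subsection{The minimal strata}

By Theorem~\ref{mass}, Theorem~\ref{minimal} amounts to the equality $b_g=I_g$, where
$$
I_g=\int_{\oM(2g-2)}\psi_1^{2g-1}.
$$

We quote two results for $k=1$. First, suppose that $\mu$ has a negative entry. By~\cite{FP,HS,BHPSS}, the twisted double ramification cycle ${\rm DR}_g(a_1,\ldots,a_n)$ is a sum over stable graphs of the following kind. There is a central vertex, which carries all the poles. Every edge joins it to an outer vertex and has a twist $I\geq1$. The term of such a graph is $\prod I/|{\rm Aut}|$ times the glued product of the closures of the strata at its vertices. An edge contributes the order $-I-1$ at the central vertex and the order $I-1$ at the outer vertex.

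Second, put $S(z)=\sinh(z/2)/(z/2)$. Theorem~1.1 of~\cite{CSS} gives
\begin{equation}\label{css}
\int_{{\rm DR}_g(a)}\psi_1^{2g-3+n}=[z^{2g}]\;\exp\Big(a_1\frac{zS'(z)}{S(z)}\Big)\frac{\prod_{i>1}S(a_iz)}{S(z)^{2g+n}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Take $\mu=(2g-2,1,-1)$, so that $a=(2g-1,2,0)$, and integrate $\psi_1^{2g}$ over the graph sum. A term can contribute only if every vertex other than the one carrying $x_1$ has a stratum of dimension $0$. Outer vertices have non-negative orders, hence positive genus and strata of positive dimension.

If $x_1$ is on the central vertex, the graph must therefore be trivial. Its stratum is empty by the residue theorem.

If $x_1$ is on an outer vertex, that vertex has genus $g$. It has no other leg and a single edge, of twist $1$. The central vertex is rational with three special points. This term is the integral of $\psi_1^{2g}$ over $\oM(2g-2,0)$, which equals $I_g$ by the string equation.

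Since $S(2z)=S(z)\cosh(z/2)$, formula~\eqref{css} now gives
$$
I_g=[z^{2g}]\;\exp\Big((2g-1)\frac{zS'}{S}\Big)\frac{\cosh(z/2)}{S^{2g+2}} .
$$
Set $t=zS\exp(-zS'/S)$ and $v=\frac12\coth(z/2)$. Then $dt/t=dz/(zS^2)$, and so
$$
I_g={\rm Res}_{z=0}\;t^{1-2g}\,v\,\frac{dt}{t}=[t^{2g-1}]\,v .
$$
Both $t$ and $v$ are odd in $z$, so $v=t^{-1}+\sum_{g\geq 1} I_g\,t^{2g-1}$. Finally, $v\pm\frac12=e^{\pm z/2}/(zS)$, which gives
$$
\int_{-1/2}^{1/2}\log(v+x)\,dx=vz-\log(zS)-1=-\log t .
$$
Taking $w=1/t$ shows that $I_g=b_g$. The first values are $b_1=1/24$, $b_2=1/1920$ and $b_3=13/580608$.
\end{proof}

\subsection{The hyperelliptic components}

\begin{mypr}
Let $V\subset\M_{g,1}$ be the locus of hyperelliptic curves with a marked Weierstrass point. Then
$$
\int_{\oV}\kappa_{2g-1}=\frac{1}{(2g+1)!}\Big(1-\frac{2g+1}{4^g}\Big).
$$
\end{mypr}

\begin{proof}
We apply Corollary~\ref{topkappa} with $D=2g$. Let $P$ be a cell with $2g+1$ sides whose periods span. The only linear relation among these periods is that their sum is zero.

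The hyperelliptic involution $\iota$ acts as a half-turn. It cannot preserve a polygon with an odd number of sides, so $\iota P\neq P$. The angles of $P$ and $\iota P$ add up to the whole cone angle $2\pi(2g-1)$, so there is no other cell. No two sides of $P$ have proportional periods. Each side of $P$ is therefore glued to its own image in $\iota P$.

Conversely, this gluing turns every inscribed $(2g+1)$-gon into a surface of $V$. Across a side, the two opposite inscribed angles add up to the central angle of that side. So the two polygons are the Delaunay cells exactly when all central angles are less than $\pi$.

The pairs of Corollary~\ref{topkappa} thus correspond to cyclic sequences of $2g+1$ angles in $(0,\pi)$ with sum $2\pi$. Without the upper bound, ordered sequences fill a simplex of volume $(2\pi)^{2g}/(2g)!$. The upper bound removes $2g+1$ disjoint corners, each of relative volume $4^{-g}$. Dividing by the $2g+1$ cyclic rotations gives the result.
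\end{proof}

For $g=2$ we get $11/1920$. This can be checked from the class $3\psi_1-\lambda_1-\delta_1$ of the Weierstrass divisor in $\oM_{2,1}$. Its product with $\kappa_3$ is
$$
\frac{3}{384}-\frac1{480}-0=\frac{11}{1920}.
$$

\end{document}
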